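# Itô isomorphisms with optimal constants for $L^q$-valued Poisson integrals, and decoupling uniformly in $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute factors and jointly in $p$ and $q$, both constants in Dirksen's Itô isomorphism for $L^q$-valued Poisson integrals and in its martingale version. This answers, for the maximal inequalities, a question of Dirksen and Yaroslavtsev. For noncommutative $L^q$-spaces we find the optimal dependence on $p$. We also give a new norm for which the Bichteler–Jacod inequality holds with a constant independent of $p$, and show that it is the smallest possible one. The main tool is a change-of-measure argument. It also shows that the decoupling constant of a Banach space, if finite, is bounded uniformly in $p\ge1$, which solves a problem of Cox and Veraar for Banach spaces.

## 1. Setting and results

The letters $c,C$ denote positive absolute constants, and $c_q,C_q$ depend only on $q$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega;X)$, and
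$$q'=\frac q{q-1},\qquad \alpha=\min(q,2),\qquad \ell(x)=\frac{x}{\log 2x}.$$

Unless stated otherwise, $X$ is either $L^q(\Sigma)$ for a measure space $\Sigma$, or $L^q(\mathcal M)$ for a semifinite von Neumann algebra $\mathcal M$. For a function $h:(E,m)\to X$ put
$$D_b(h)=\|h\|_{L^b(m;X)},\qquad S(h)=\Big\|\Big(\int|h|^2\,dm\Big)^{1/2}\Big\|_X .$$
In the noncommutative case, $S$ is the intersection (if $q\ge2$) or the sum (if $q<2$) of the column and row norms, which use $h^*h$ and $hh^*$. Let $|h|_{p,q}$ be the norm of the following space.

| Case | Range | Space |
|---|---|---|
| 1 | $2\le q\le p$ | $S\cap D_q\cap D_p$ |
| 2 | $2\le p\le q$ | $S\cap(D_q+D_p)$ |
| 3 | $p<2\le q$ | $(S\cap D_q)+D_p$ |
| 4 | $q<2\le p$ | $(S+D_q)\cap D_p$ |
| 5 | $q\le p\le2$ | $S+(D_q\cap D_p)$ |
| 6 | $p\le q\le2$ | $S+D_q+D_p$ |

We write $|h|_q=|h|_{q,q}$, or $|h|_{q;m}$ to display the measure.

Let $N$ be an adapted Poisson random measure on $\mathbb R_+\times J$ with $\sigma$-finite intensity $m=dt\otimes\nu$, whose restriction to times after $t$ is independent of $\mathcal F_t$. Let $\tilde N=N-m$. For a simple adapted $X$-valued process $F$ put
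$$M_t=\int_{(0,t]\times J}F\,d\tilde N,\qquad M^*=\sup_t\|M_t\|,\qquad \|F\|_{\mathcal I_{p,q}}=\big\||F|_{p,q}\big\|_p .$$
Up to an absolute factor this is the norm used in [D], since $L^p(\Omega;\cdot)$ commutes with sums and intersections.

### What was known

Dirksen [D, Theorems 1.1 and 7.1] proved that $\|M^*\|_p\simeq_{p,q}\|F\|_{\mathcal I_{p,q}}$ for $1<p,q<\infty$, with unspecified constants. Dirksen and Yaroslavtsev [DY] extended this to discrete martingales and general random measures; see also [Ma]. At the end of their Section 3 they pose the optimal dependence on $p$ and $q$ as an open problem.

For scalars the optimal orders are known: $p/\log p$ for the upper bound [JSZ, H1] and $\sqrt p$ for the lower bound. By Fubini's theorem this settles the case $p=q\ge2$. Jiao, Osękowski, Wu and Zuo [JOWZ] recently obtained the noncommutative upper bound for $p=q\ge 2$. Pinelis [P] has bounds of optimal order in 2-smooth spaces, but they involve $D_2$ in place of $S$ and are two-sided only in Hilbert spaces. In UMD spaces there are two-sided estimates by decoupled integrals or random $\gamma$-norms [DMN, Y1, Y2], the latter two papers including $p=1$. Their constants depend on $p$.

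### What is new

**Theorem 1.** Let $1\le p<\infty$ and $1<q<\infty$.

(a) If $X=L^q(\Sigma)$, then for all simple adapted $F$,
$$\frac{c}{q'\,(p\vee q)^{1/\min(q,2)}}\,\|F\|_{\mathcal I_{p,q}}\ \le\ \|M^*\|_p\ \le\ C\,\frac{p\vee q}{\log 2(p\vee q)}\,\|F\|_{\mathcal I_{p,q}} .\tag{1}$$
For every pair $(p,q)$, both constants are optimal up to an absolute factor among bounds valid for all $\Sigma,N,F$. The upper bound also holds for $q=1$.

(b) If $X=L^q(\mathcal M)$, then (1) holds with $c_q,C_q$ in place of $c,C$, and the dependence on $p$ is optimal. For $q\ge2$ the upper bound holds with an absolute constant $C$.

(c) The same statements hold for the maximal function of a discrete martingale, with the predictable norm defined in Section 2.

The factor $p/\log p$ can be removed by changing the norm. For $p\ge2q$ put $s=p/(p-q)$ and $\psi(u)=(u^s-1)/s-(u-1)$. Define
$$[h]_{p,q}=\sup\Big\{\Big\|\int h\,(u-1)\,dm\Big\|_X+|h|_{q;\,um}\ :\ u\ge0,\ \int\psi(u)\,dm\le1\Big\}.$$

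**Theorem 2.** Let $1<q<\infty$, $p\ge2q$, and let $X$ be $L^q(\Sigma)$ or $L^q(\mathcal M)$. For all simple adapted $F$,
$$\|M^*\|_p\le C_q\big\|[F]_{p,q}\big\|_p .$$
For deterministic simple $F$ one also has $\|M_\infty\|_p\ge c_q[F]_{p,q}$.

Thus any pathwise functional $\Psi$ satisfying $\|M^*\|_p\le\|\Psi(F)\|_p$ for all $F$ dominates $c_q[\,\cdot\,]_{p,q}$. For deterministic $F$, Theorem 2 is a vector-valued Poisson analogue of Latała's moment formula [La]. In the remaining range $p<2q$, the constants in Theorem 1 already depend only on $q$.

Now let $X$ be any Banach space. For probability measures $\mu_k$ on $X$ put
$$\Gamma_p(\mu_1,\dots,\mu_n)=\Big(\int\|x_1+\dots+x_n\|^p\,d\mu_1\cdots d\mu_n\Big)^{1/p}.$$
For an adapted sequence $(d_k)_{k\le n}$, let $\mu_k$ be the conditional law of $d_k$ given $\mathcal F_{k-1}$. We write $f_k=\sum_{j\le k}d_j$, $f_k^*=\max_{j\le k}\|f_j\|$ and $f^*=f_n^*$, and similarly $d_k^*$ and $d^*$. The *decoupling constant* $\kappa_p(X)$ is the least $\kappa$ such that $\|f_n\|_p\le\kappa\|\Gamma_p(\mu)\|_p$ for all adapted sequences in $L^p$.

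Hitczenko [H2] proved that $\sup_{p\ge1}\kappa_p(\mathbb R)<\infty$. Cox and Veraar [CV] extended this to Hilbert spaces. They also showed that finiteness of $\kappa_p(X)$ does not depend on $p$ and holds in UMD spaces, and they asked whether the constant can always be chosen independently of $p$.

**Theorem 3.** For every Banach space $X$ and $1\le r<p<\infty$,
$$\kappa_p(X)\le2000\,\kappa_r(X).$$
For martingales, moreover, $\|f^*\|_p\le960\,\kappa_r(X)\|\Gamma_p(\mu)\|_p$. In particular, $\sup_{p\ge1}\kappa_p(X)<\infty$ for every UMD space.

## 2. The norms

We use the following elementary facts. They follow from the Cauchy–Schwarz inequality and the convexity or concavity properties of the $L^{q/2}$ (quasi-)norm on positive elements. They also hold in the noncommutative case.

* **(N1)** Conditional expectations on $E$, and multiplication by scalar functions bounded by 1, are contractions for $S$, $D_b$ and $|\cdot|_{p,q}$. Hence these norms depend only on the distribution of $h$ off its zero set. They increase with $m$, and $|h|_{q;Km}\le K^{1/\alpha}|h|_{q;m}$ for $K\ge1$.
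* **(N2)** $S\le D_2$ if $q\ge2$, and $D_2\le S$ if $q\le2$. Also $D_b\le\max(D_{b_0},D_{b_1})$ for $b_0\le b\le b_1$.
* **(N3)** $\|\int hg\,dm\|\le S(h)\|g\|_{L^2(m)}$ for scalar $g$.
* **(N4)** $|\cdot|_q$ is 3-equivalent to a norm $|\cdot|^\circ$ that is monotone under restriction and whose $\alpha$-th power is subadditive on disjointly supported functions. For $q\ge2$ take $|\cdot|_q$ itself. For $q<2$ combine the norms of the summands in $\ell^q$ instead of $\ell^1$.

The next lemma lets us treat the six cases together.

**Lemma 4.** Let $1\le p,q<\infty$.

(a) $|h|_{p,q}\le\max(D_1(h),D_p(h))$ and $|h|_{p,q}\le4\max(|h|_q,D_\infty(h))$.

(b) If $|h|_{p,q}<\lambda$, then $|h1_{\|h\|\le3\lambda}|_q\le5\lambda$, and $D_b(h1_{\|h\|>3\lambda})\le9\lambda$ for $1\le b\le p$.

*Proof.* We begin with an adjustment of decompositions. Suppose $D_\infty(h)\le K$ and $h=h_1+h_2$ with $D_b(h_2)\le1$. The set $B=\{\|h_2\|>1\}$ has measure at most 1. Replace $h_1,h_2$ by $h_11_{B^c}$ and $h_21_{B^c}+h1_B$. This does not increase the norms of $h_1$, and it achieves
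$$D_\infty(h_1)\le K+1,\qquad D_{b_1}(h_2)\le K+1\quad(b\le b_1\le\infty).\tag{2}$$

(a) The first bound follows from (N2). The second is immediate in cases 1, 2, 3 and 6. In cases 4 and 5, assume the maximum is less than 1 and write $h=h_1+h_2$ with $S(h_1),D_q(h_2)\le1$. By (2) we may arrange $D_\infty(h_1)\le2$ and $D_q(h_2),D_p(h_2)\le2$. This settles case 5. In case 4 we also have $D_p(h_1)\le\max(D_2(h_1),D_\infty(h_1))\le2$.

(b) Take $\lambda=1$. In every case, (N2) shows that $h$ is a sum of at most three functions $h_i$ with $D_{b_i}(h_i)\le1$ and $b_i\ge p$. Since $\|h\|^b1_{\|h\|>3}\le3^b\sum_i\|h_i\|^{b_i}$, the second bound follows.

Let $g=h1_{\|h\|\le3}$. In cases 1, 4 and 5 we have $|g|_q\le|g|_{p,q}<1$. In the other cases, (2) gives $g=g_1+g_2$ with $D_b(g_2)\le4$ for all $b\ge p$. In case 2 we have $D_q(g_1)\le1$ and $S(g)\le1$. In cases 3 and 6 we have $|g_1|_q\le1$ and $|g_2|_q\le\max(D_2(g_2),D_q(g_2))\le4$. So $|g|_q\le5$ in each case. ∎

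If $E=E_1\sqcup\dots\sqcup E_n$, write $h_{\le k}=h1_{E_1\cup\dots\cup E_k}$ and $h_{>k}=h-h_{\le k}$.

**Lemma 5.** Let $a_k=|h_{\le k}|_{p,q}$. Put $h'=h1_{\|h\|\le6a_k}$ on $E_k$, and $h''=h-h'$. Then
$$|h'_{\le k}|_q\le10a_k,\qquad \max(D_1(h''),D_p(h''))\le36a_n .$$

*Proof.* The first bound follows from (N1) and Lemma 4(b) with $\lambda=2a_k$. For the second, group together the indices $k$ with $2^{j-1}\le a_k<2^j$. On this group, $h''$ vanishes unless $\|h\|>3\cdot2^j$. Apply Lemma 4(b) to $h_{\le k}$, with $k$ the last index of the group. The group contributes at most $9\cdot2^j$. Now sum over $2^j\le2a_n$. ∎

Call an adapted sequence *elementary* if it takes values in a finite-dimensional subspace and has all moments. Its *path function* is $h(k,x)=x$ on the random measure space $\bigsqcup_k(X,\mu_k)$. We denote its norms by $|d|_{p,q}$, $D_b(d)$, and so on. For example, $D_b(d)^b=\sum_k\mathbb E_{k-1}\|d_k\|^b$.

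The process $|d_{\le k}|_{p,q}$ is predictable. Indeed, $\mu_k$ can be realized measurably as the law of a function on $[0,1]$, and the norm is continuous on $L^{\max(p,q,2)}$ over a finite measure space.

Theorem 1(c) means that, for elementary martingales, $M^*$ and $\|F\|_{\mathcal I_{p,q}}$ may be replaced by $f^*$ and $\||d|_{p,q}\|_p$.

## 3. Extrapolation by change of measure

In this section $X$ is any Banach space, which we may assume separable. Fix $1\le r<p<\infty$ and put $s=p/(p-r)$. An *admissible tilt* of a finite sequence of probability measures $(\mu_k)$ is a sequence of probability measures $(\rho_k\mu_k)$ with
$$\prod_k\|\rho_k\|_{L^s(\mu_k)}\le12^r .$$

Let $\Phi\ge0$ be a measurable functional on finite sequences of laws. Assume that $\Phi(\delta_0)=0$, that $\Phi$ is unchanged by inserting $\delta_0$, and that
$$\|f_n\|_r\le\|\Phi(\mu_1,\dots,\mu_n)\|_r\tag{3}$$
for all adapted sequences in $L^p$ on all filtered probability spaces.

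**Proposition 6.** Let $(d_k)$ be adapted and in $L^p$, and let $(W_k)$ be predictable and increasing. Suppose that, almost surely, for all $j<k$, every admissible tilt $\mu'$ of $(\mu_{j+1},\dots,\mu_k)$ satisfies $\Phi(\mu')\le W_k$. Then
$$\|f^*\|_p\le6\|d^*\|_p+72\|W_n\|_p .$$
If $(d_k)$ is elementary, then (3) is needed only for elementary sequences.

*Proof. Step 1.* Suppose that, almost surely, all admissible tilts of all initial segments $(\mu_1,\dots,\mu_k)$ have $\Phi\le\gamma$, where $\gamma>0$ is constant. We claim that
$$\mathbb P(f^*>12\gamma)\le6^{-p}.\tag{4}$$
By prefixing a zero term we may assume that $\mathcal F_0$ is trivial. Let $A=\{f^*>12\gamma\}$ and suppose that $a=\mathbb P(A)>6^{-p}$.

Put $Z_k=\mathbb P(A\mid\mathcal F_k)/a$ and $z_k=Z_k/Z_{k-1}$, with $z_k=1$ where $Z_{k-1}=0$. Then $\mathbb E_{k-1}z_k=1$. Consider the conditional Hellinger integrals and their products,
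$$b_k=\mathbb E_{k-1}z_k^{1/s}\in(0,1],\qquad H_k=b_1\cdots b_k .$$
Define a probability measure $Q$, concentrated on $A$, by
$$\frac{dQ}{d\mathbb P}=\prod_{k=1}^n\frac{z_k^{1/s}}{b_k}=\frac{a^{-1/s}1_A}{H_n}.$$

Under $Q$, the conditional law of $d_k$ is $\rho_k\mu_k$, where
$$\rho_k(d_k)=b_k^{-1}\,\mathbb E\big[z_k^{1/s}\mid\mathcal F_{k-1},d_k\big].$$
Jensen's inequality gives $\|\rho_k\|_{L^s(\mu_k)}\le1/b_k$. Hence $(\rho_j\mu_j)_{j\le k}$ is admissible whenever $H_k\ge\eta:=12^{-r}$.

Our assumption on $a$ gives $\eta\le a^{r/p}/2$. Since $Q$ has mass 1,
$$\mathbb P(A\cap\{H_n<\eta\})\le\eta\,a^{1/s}\le a/2 .$$
Since $H_n\le1$, it follows that $Q(H_n\ge\eta)\ge a^{-1/s}a/2\ge\eta$.

Let $\tau$ be the first $k\ge0$ such that $k=n$, or $\|f_k\|>12\gamma$, or $H_{k+1}<\eta$. This is a stopping time because $H$ is predictable, and $H_\tau\ge\eta$. On $A\cap\{H_n\ge\eta\}$ we have $\|f_\tau\|>12\gamma$. Therefore
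$$\mathbb E_Q\|f_\tau\|^r>(12\gamma)^r\eta=\gamma^r .$$

On the other hand, the density $Z_k^{1/s}/H_k$ of $Q$ on $\mathcal F_k$ is bounded on $\{k\le\tau\}$. So the sequence $d_k1_{k\le\tau}$ keeps its integrability under $Q$. Its conditional laws form an admissible tilt followed by copies of $\delta_0$. Applying (3) under $Q$ gives $\mathbb E_Q\|f_\tau\|^r\le\gamma^r$. This contradiction proves (4).

*Step 2.* We finish with the classical good-$\lambda$ argument [Bu]. Fix $t>0$ and let $B_j=\{f_{j-1}^*\le t<\|f_j\|\}$. Under $\mathbb P(\cdot\mid B_j)$, the sequence $(d_k1_{12W_k\le t})_{k>j}$ satisfies the hypothesis of Step 1 with $\gamma=t/12$.

Put $Y=\max(d^*,12W_n)$. On $B_j\cap\{f^*>3t,\ Y\le t\}$ we have $\|f_j\|\le2t$, so some partial sum of that sequence has norm greater than $t$. Summing over $j$ gives
$$\mathbb P(f^*>3t)\le6^{-p}\,\mathbb P(f^*>t)+\mathbb P(Y>t).$$
Integration yields $(3^{-p}-6^{-p})\|f^*\|_p^p\le\|Y\|_p^p$, so $\|f^*\|_p\le6\|Y\|_p$. ∎

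**Proof of Theorem 3.** Take $\Phi=\kappa_r\Gamma_r$. By Hölder's inequality on the product space, an admissible tilt $\mu'$ of $\mu$ satisfies $\Gamma_r(\mu')\le12\,\Gamma_p(\mu)$. For centered laws, $\Gamma_p$ does not increase when terms are deleted. So for a martingale we may take $W_k=12\kappa_r\Gamma_p(\mu_1,\dots,\mu_k)$.

Let $(e_k)$ be conditionally independent given $\mathcal F_n$, with laws $\mu_k$, and let $g_k$ be their partial sums. The standard comparison of tangent sequences states that $\mathbb P(d^*>t)\le2\mathbb P(e^*>t)$; see [CV, Section 2]. Also $e^*\le2g^*$, and $\|g^*\|_p\le4\|g_n\|_p$ by symmetrization and Lévy's inequality. Hence $\|d^*\|_p\le16\|\Gamma_p(\mu)\|_p$. Proposition 6 now gives the constant $96+864\kappa_r\le960\kappa_r$.

For a general adapted sequence, $\|\sum_k\mathbb E_{k-1}d_k\|\le\Gamma_p(\mu)$, and centering at most doubles $\Gamma_p$. Thus $\kappa_p\le1+1920\kappa_r$. ∎

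## 4. From $p=q$ to all $p$

We return to $L^q$-spaces. We need versions of the inequalities of Lenglart and of Garsia–Neveu.

**Lemma 7.** Let $A,R$ be increasing processes starting at 0, with $A$ adapted and $R$ predictable.

(a) If $\|A_\tau\|_q\le\|R_\tau\|_q$ for all stopping times $\tau$, then $\|A_n\|_p\le2\|R_n\|_p$ for $1\le p\le q$.

(b) If $1\le b_0\le b_1$, $Y\ge0$, and $\mathbb E_k(R_n-R_k)^{b_0}\le\mathbb E_kY^{b_0}$ for all $k$, then $\|R_n\|_{b_1}\le e(b_1/b_0)\|Y\|_{b_1}$.

*Proof.* The cases of equal exponents are trivial. For $t>0$ use the stopping time $\tau=\max\{k:R_k\le t\}$.

(a) We have $\mathbb E(A_n\wedge t)^q\le\mathbb EA_\tau^q+t^q\mathbb P(R_n>t)\le2\mathbb E(R_n\wedge t)^q$. Integrate against $t^{p-q-1}dt$.

(b) We have $\mathbb E(R_n-t)_+^{b_0}\le\mathbb E[Y^{b_0}1_{R_n>t}]$. This persists when $R_n$ is truncated, so we may assume $R_n$ is bounded. Put $\delta=b_1-b_0$ and integrate against $\delta t^{\delta-1}dt$. This gives $\theta\,\mathbb ER_n^{b_1}\le\mathbb E[Y^{b_0}R_n^\delta]$, where
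$$\theta=\int_0^1(1-x)^{b_0}\delta x^{\delta-1}dx\ge\Big(\frac{b_0}{b_1}\Big)^{b_0}\Big(\frac{\delta}{b_1}\Big)^{\delta}\ge\Big(\frac{b_0}{eb_1}\Big)^{b_0}.$$
Apply Hölder's inequality. ∎

We also use Rosenthal's inequality for nonnegative adapted $y_k$ and $p\ge1$:
$$\Big\|\sum y_k\Big\|_p\le C\ell(p)\Big(\Big\|\sum\mathbb E_{k-1}y_k\Big\|_p+\Big(\sum\mathbb Ey_k^p\Big)^{1/p}\Big).\tag{5}$$
For independent variables this is in [JSZ], and the general case follows by [H2].

**Proposition 8.** Suppose that $L,U\ge1$ and that all elementary $X$-valued martingales satisfy
$$L^{-1}\big\||d|_q\big\|_q\le\|f_n\|_q,\qquad\|f^*\|_q\le U\big\||d|_q\big\|_q .\tag{6}$$
Put $\beta=\max(1,U/\ell(q))$. Then for all $1\le p<\infty$,
$$\big\||d|_{p,q}\big\|_p\le CL\,(1\vee p/q)^{1/\alpha}\|f^*\|_p,\qquad \|f^*\|_p\le C\beta\,\ell(p\vee q)\big\||d|_{p,q}\big\|_p .$$
Each conclusion uses only the corresponding half of (6).

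Applying (6) to $1_Bd_{>k}$ with $B\in\mathcal F_k$ gives its conditional version, which we use freely.

*Proof of the first bound.* We modify Davis's decomposition so that no factor $p$ is lost. Let $e_k=d_k1_{\|d_k\|>2d^*_{k-1}}$. Then $\|e_k\|\le2(d_k^*-d_{k-1}^*)$, so $\sum\|e_k\|\le2d^*$. Put
$$\sigma_k=D_p(e_{\le k}),\quad\lambda_k=2\max(d^*_{k-1},\sigma_k),\quad d_k'=d_k1_{\|d_k\|\le\lambda_k},\quad d_k''=d_k-d_k'.$$
Then $\|\sigma_n\|_p\le2\|d^*\|_p$, $\|\lambda_n\|_p\le6\|d^*\|_p$, and $\|d''_k\|\le\|e_k\|$. Moreover,
$$\mathbb E_{k-1}\|d_k''\|\le(2\sigma_k)^{1-p}(\sigma_k^p-\sigma_{k-1}^p)\le p2^{1-p}(\sigma_k-\sigma_{k-1}),$$
where the left side vanishes if $\sigma_k=0$. Thus $D_1(d'')\le2\sigma_n$ and $D_p(d'')\le\sigma_n$. Lemma 4(a) gives
$$\big\||d|_{p,q}\big\|_p\le4\big\||d'|_q\big\|_p+C\|d^*\|_p .\tag{7}$$
Since $d^*\le2f^*$, it remains to estimate $|d'|_q$.

Suppose $p\le q$. Let $u_k=d_k'-\mathbb E_{k-1}d_k'=d_k'+\mathbb E_{k-1}d_k''$, with partial sums $g_k$. Then
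$$g^*\le f^*+2d^*+2\sigma_n,\qquad|d'|_q\le|u|_q+2\sigma_n,\qquad\|g_k\|\le g^*_{k-1}+2\lambda_k .$$
By (6), Lemma 7(a) applies to $A_k=|u_{\le k}|_q$ and $R_k=L(g^*_{k-1}+2\lambda_k)$. It gives $\||d'|_q\|_p\le CL\|f^*\|_p$.

Suppose $p\ge q$. Let $R_k=(|d_{\le k}|^\circ)^\alpha$. By (N4) and (6),
$$\mathbb E_k(R_n-R_k)^{q/\alpha}\le\mathbb E_k|d_{>k}|_q^q\le L^q\,\mathbb E_k\|f_n-f_k\|^q\le(2L)^q\,\mathbb E_k\|f_n\|^q .$$
Lemma 7(b), with exponents $q/\alpha$ and $p/\alpha$, gives
$$\big\||d'|_q\big\|_p\le\big\||d|_q\big\|_p\le CL(p/q)^{1/\alpha}\|f_n\|_p .\tag{8}$$

*Proof of the second bound.* Now put $a_k=|d_{\le k}|_{p,q}$, $d_k'=d_k1_{\|d_k\|\le6a_k}$ and $d''=d-d'$. Let $u_k=d_k'-\mathbb E_{k-1}d_k'$, with partial sums $g_k$. By Lemma 5 and (N1),
$$\|u_k\|\le12a_k,\qquad|u_{\le k}|_q\le20a_k .\tag{9}$$
We have $f^*\le g^*+\sum\|d_k''\|+D_1(d'')$. By (5) and Lemma 5, the last two terms have $L^p$-norm at most $C\ell(p)\|a_n\|_p$. We estimate $g^*$ in three ranges.

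*Range $p\le q$.* Lemma 7(a), (6) and (9) give $\|g^*\|_p\le40U\|a_n\|_p$.

*Range $q<p\le q^4$.* Let $R_k=g^*_{k-1}$ for $1\le k\le n+1$, and $R_0=0$. With $u_0=0$,
$$R_{n+1}-R_k\le\|u_k\|+\max_{j\ge k}\|g_j-g_k\|\qquad(0\le k\le n).$$
By (6) and (9), Lemma 7(b) applies with exponents $q,p$ and $Y=32Ua_n$. The resulting constant is at most $CUp/q\le C\beta p/\log2q\le C\beta\ell(p)$.

*Range $p>q^4$.* We use Proposition 6 with $r=q$. If $h$ is the function $h(k,x)=x$ on $(E,m)=\bigsqcup_k(X,\mu_k)$, set
$$\Phi(\mu)=2\Big\|\int h\,dm\Big\|+4U|h|_{q;m}.\tag{10}$$
Splitting an adapted sequence into its predictable and martingale parts shows that (6) implies (3) for this $\Phi$.

By (9) and homogeneity, it suffices to prove the following claim. We can then take $W_k=C\beta\ell(p)a_k$.

> If the $\mu_k$ are centered, $D_\infty(h)\le1$ and $|h|_{q;m}\le1$, then every admissible tilt has $\Phi\le C\beta\ell(p)$.

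Regard the densities $\rho_k$ as one function $\rho$ on $E$, and let $\phi(x)=x\log x-x+1\ge0$. Since $s/(s-1)=p/q$, Jensen's inequality gives
$$\int\phi(\rho)\,dm=\sum_k\int\rho_k\log\rho_k\,d\mu_k\le\frac s{s-1}\sum_k\log\|\rho_k\|_{L^s(\mu_k)}\le3p .$$
Let $K=e^2p^{1/4}$. We have $\phi(x)\ge(x-1)^2/(2K)$ for $x\le K$, and $\phi(x)\ge x(\log K-1)$ for $x>K$. Hence
$$\int_{\rho\le K}(\rho-1)^2\,dm\le6Kp,\qquad\int_{\rho>K}\rho\,dm\le12\ell(p).$$

For scalar $w$ we have $\|\int hw\,dm\|\le4\|w\|_{L^2(m)}$. For $q\ge2$ this follows from (N3). For $q<2$, case 4 of Lemma 4(a) gives $D_2(h)\le4$. Therefore
$$\Big\|\int h\rho\,dm\Big\|=\Big\|\int h(\rho-1)\,dm\Big\|\le4\sqrt{6Kp}+12\ell(p)\le C\ell(p).$$
Splitting $E$ in the same way and using (N1) and (N2),
$$|h|_{q;\rho m}\le K^{1/\alpha}+(12\ell(p))^{1/\alpha}\le C\ell(p)^{1/\alpha}.$$
If $q<2$, then $U\le2\beta$. If $q\ge2$, then $U\le\beta q\le\beta p^{1/4}\le C\beta\ell(p)^{1/2}$. In both cases $U|h|_{q;\rho m}\le C\beta\ell(p)$, which proves the claim. ∎

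## 5. Proof of Theorem 1

### 5.1. Discrete martingales

By Proposition 8, it suffices to establish (6) with suitable constants. In the commutative case we may assume that $\Sigma$ is $\sigma$-finite.

**Commutative case, $q\ge2$.** For a scalar martingale, Hitczenko's inequality [H1] states that
$$\|f^*\|_q\le C\ell(q)\big(\|D_2(d)\|_q+\|D_q(d)\|_q\big).$$
Conversely, Lemma 7(b) with $b_0=1$ and $Y=|f_n|^2$ gives $\|D_2(d)\|_q\le\sqrt{eq/2}\,\|f_n\|_q$. Interpolation between $q=2$ and $q=\infty$ gives $\|D_q(d)\|_q\le2\|f_n\|_q$. Integrating the $q$-th powers over $\Sigma$ yields (6) with $U=C\ell(q)$ and $L=C\sqrt q$.

**Commutative case, $1\le q<2$.** Regard the scalar field as an $L^2$-space. Then (6) holds with $L=1$ and $U=2$. Proposition 8, applied with exponents $(q,2)$, gives
$$c\big\||d|_{q,2}\big\|_q\le\|f^*\|_q\le C\big\||d|_{q,2}\big\|_q\tag{11}$$
for scalar martingales. Here $|\cdot|_{q,2}$ is the norm of $L^2(m)+L^q(m)$.

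For $L^q(\Sigma)$-valued $h$ we have
$$c\,|h|_q\le\Big(\int_\Sigma|h(\cdot,y)|_{q,2}^q\,dy\Big)^{1/q}\le|h|_q .\tag{12}$$
The right inequality is Minkowski's. For the left one, apply Lemma 5 to $h(\cdot,y)$ for each $y$; the resulting decomposition is jointly measurable.

Now integrate the $q$-th power of (11) over $\Sigma$, using the scalar Doob inequality for the lower bound. This gives (6) with $U=C$ and, if $q>1$, with $L=Cq'$.

**Noncommutative case.** For independent centered variables, [D, Theorem 5.1] with $p=q$ states that $\|\sum\xi_k\|_q\simeq_q|\xi|_q$. Since $L^q(\mathcal M)$ is UMD, martingales satisfy $\|f_n\|_q\simeq_q\|\Gamma_q(\mu)\|_q$ by [Mc]. Together with Doob's inequality, these give (6) with $L,U\le C_q$.

For $q\ge2$, [JOWZ, Theorem 1.1] bounds the $L^q$-norm of a noncommutative martingale by $Cq/\log q$ times the sum of its conditioned column, conditioned row and diagonal norms. Applied in $L^\infty(\Omega)\bar\otimes\mathcal M$, it gives $U\le C\ell(q)$. (A semifinite trace is reduced to a finite one by compression with projections of finite trace.) This preprint is used only for the last sentence of Theorem 1(b).

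This proves the inequalities in Theorem 1(c).

*Comparison with [DY].* There the decompositions are required to consist of martingale differences. For $L^q(\Sigma)$ this changes the norm only by an absolute factor. Indeed, the decomposition of Lemma 5 has predictable thresholds, and it suffices when $q\ge2$. When $q<2$, split $h'$ further as in the proof of (12); both pieces are dominated by $|h'|$. Centering the pieces costs a factor 2.

The discrete inequalities in [DY] use $\|f_n\|_p$ in place of $\|f^*\|_p$. Our upper bound applies to it unchanged. So does our lower bound when $p\ge\min(q,2)$, by Doob's inequality, (7) and (8). For $1<p<\min(q,2)$ we determine that non-maximal lower constant only up to Doob's factor $p'$.

### 5.2. Poisson integrals

Write $F=\sum_{k,j}1_{(t_{k-1},t_k]\times A_j}F_{kj}$, with disjoint $A_j$ and $\mathcal F_{t_{k-1}}$-measurable $F_{kj}$. Let $N_{kj}=N((t_{k-1},t_k]\times A_j)$, with mean $m_{kj}$, and let $N_k=\sum_jN_{kj}$. The path function of $d_k=M_{t_k}-M_{t_{k-1}}$ has the distribution of $TF(\omega)$, where
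$$(Tx)(k,\mathbf n)=\sum_jx_{kj}(n_j-m_{kj})$$
and $\mathbf n$ carries the law of $(N_{kj})_j$. We identify arrays $x$ with step functions. By (N1), decompositions of a step function may be taken to consist of step functions on the same grid.

By orthogonality, $T$ preserves the column and row square functions. For $b\ge1$,
$$\mathbb E\Big\|\sum_jx_{kj}N_{kj}\Big\|^b\le\sum_j\|x_{kj}\|^b\,\mathbb E[N_k^{b-1}N_{kj}]=\mathbb E(N_k+1)^{b-1}\sum_jm_{kj}\|x_{kj}\|^b .$$
So for all sufficiently fine time partitions, $T$ has norm at most 4 on each of $S$, $D_p$ and $D_q$.

A left inverse of $T$ is $g\mapsto\big(g(k,\mathbf e_j)-g(k,0)\big)_{kj}$, where $\mathbf e_j$ is the $j$-th unit vector. For fine partitions, $\mathbf e_j$ and $0$ have probabilities at least $m_{kj}/2$ and $\sum_jm_{kj}/2$, respectively. So this map also has norm at most 4 on each of the three spaces. Consequently,
$$\tfrac14|F|_{p,q}\le|d|_{p,q}\le4|F|_{p,q}.$$
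Along nested partitions with mesh tending to zero, $f^*\uparrow M^*$. This proves the inequalities in (a) and (b).

### 5.3. Optimality

By Section 5.2, it suffices to give commutative Poisson examples. Let $\ell^q_K$ denote $L^q$ of the uniform probability measure on $K$ points.

**The upper constant.** Let $\zeta$ be Poisson with mean 1. The event $\{\zeta=\lceil\ell(b)\rceil+1\}$ has probability at least $e^{-Cb}$, so $\|\zeta-1\|_b\ge c\ell(b)$.

Let $J$ be a point of mass 1. For $p\ge q$, take the scalar integrand $F=1_{(0,1]}$, for which $|F|_{p,q}\le1$ and $\|M_1\|_p\ge c\ell(p)$. For $p\le q$, take $F=\sum_{i\le K}1_{(i-1,i]}\mathbf e_i$ in $\ell^q_K$. Then $S(F)=D_q(F)=1$, so $|F|_{p,q}\le1$. By the law of large numbers, $\|M_K\|\to\|\zeta-1\|_q\ge c\ell(q)$ as $K\to\infty$.

**The lower constant.** Fix $b\ge1$ and suppose that $\||F|_{b,q}\|_p\le\Lambda\|M^*\|_p$ always holds. We show that
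$$\Lambda\ge c\,q'(p\vee q)^{1/\alpha}.\tag{13}$$
The case $b=p$ is the assertion of Theorem 1.

Let $f_n=\sum_{k\le n}\varepsilon_kv_k$, where the $\varepsilon_k$ are independent signs and $v_k$ depends on $\varepsilon_1,\dots,\varepsilon_{k-1}$. Put $V=\|(\sum|v_k|^2)^{1/2}\|_X$. We first show that
$$\|V\|_p\le e\Lambda\|f^*\|_p ,\tag{14}$$
using a standard embedding into Poisson noise (compare [BY]).

Take $J=\{\pm1\}$ with the uniform probability. Let $\tau_k$ and $\varepsilon_k$ be the jump times and marks of $N$, with $\tau_0=0$. For $t_0>0$ put
$$F(t,z)=z\,1_{t\le t_0}\sum_{k\le n}1_{(\tau_{k-1},\tau_k]}(t)\,v_k .$$
The assumed inequality extends to this bounded predictable process by approximation in $L^{\max(b,p,q,2)}$. The compensator term vanishes by symmetry, so $M^*\le f^*$.

Let $\chi_k$ be the indicator of $\{\tau_k-\tau_{k-1}\ge1,\ \tau_n\le t_0\}$. For counting measure we have $|\cdot|_{b,q}\ge S$ in all six cases, because $S\le D_\alpha\le D_{b_0}$ whenever $b_0\le\alpha$. Restricting $zF$ to the intervals $(\tau_{k-1},\tau_{k-1}+1]$ with $\chi_k=1$, we get from (N1)
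$$|F|_{b,q}\ge\Big\|\Big(\sum|\chi_kv_k|^2\Big)^{1/2}\Big\|_X .$$
The $\chi_k$ are independent of the signs, and $\mathbb E\chi_k\to1/e$ as $t_0\to\infty$. Jensen's inequality gives (14).

Our examples are played in at most $R$ rounds. In each round we run a martingale $g$ starting at 0, and then add $\varepsilon g_{\rm end}$ with a fresh sign $\varepsilon$. If $\varepsilon=-1$, we are back at 0 and start the next round. Otherwise we stop. Thus $f^*\le2\|g^*\|_\infty$, and all $R$ rounds are played with probability $2^{1-R}$.

*Case $q\ge2$.* Let $g$ be a single scalar sign and let $R=\lceil p\vee q\rceil$. Then $f^*\le2$ and $\|V\|_{p\vee q}\ge\frac12\sqrt{p\vee q}$. This proves (13) if $p\ge q$. If $p<q$, run $K$ independent copies one after another in the coordinates of $\ell^q_K$. Still $f^*\le2$. As $K\to\infty$, the new $V$ converges to the $L^q(\Omega)$-norm of the scalar $V$, which is at least $\frac12\sqrt q$.

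*Case $q<2$.* We use the classical Riesz products. Let $n=\lfloor q'\rfloor$, and give $\{\pm1\}^n$ the uniform probability. For $k\le n$ put
$$g_k(y)=\prod_{i\le k}(1+\varepsilon_iy_i)-1 .$$
Then $\|g_k\|_{L^q}\le2^{k/q'}+1\le3$. The set where $y$ first differs from $\varepsilon$ at index $k$ has measure $2^{-k}$, and there $|g_k-g_{k-1}|=2^{k-1}$. So the square function of $g$ has $L^1$-norm, and hence $L^q$-norm, at least $n/2$.

Play $R=\lceil p\rceil$ rounds on disjoint copies of $\{\pm1\}^n$. Then $f^*\le6$ and $\|V\|_p\ge p^{1/q}n/4$. This proves (13) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Here $1<s\le2$, and $\psi$ is convex and nonnegative with $\psi(1)=0$. Abbreviate $[\,\cdot\,]=[\,\cdot\,]_{p,q}$. First let $h=\sum_jx_j1_{B_j}$ be deterministic and simple, with disjoint $B_j$ and $x_j\ne0$. Put $B=\bigcup B_j$ and $Z=\int h\,d\tilde N$.

**Lower bound.** Let $u\ge0$ with $\int\psi(u)\,dm\le1$. Put
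$$G=\exp\Big(-\int_B(u-1)\,dm\Big)\prod_{z\in N\cap B}u(z).$$
Under $G\,d\mathbb P$, the restriction of $N$ to $B$ is Poisson with intensity $um$. The exponential formula gives $\|G\|_s=\exp\int_B\psi(u)\,dm\le e$. By Hölder's inequality,
$$\mathbb E[G\|Z\|^q]\le e\|Z\|_p^q .$$
Under the new measure, $Z$ has mean $\int h(u-1)\,dm$, and its centered part is the compensated integral of $h$ for the intensity $um$. Jensen's inequality, Theorem 1 with $p=q$, and Doob's inequality therefore give
$$\Big\|\int h(u-1)\,dm\Big\|+|h|_{q;um}\le C_q\|Z\|_p .$$
Taking the supremum gives $[h]\le C_q\|Z\|_p$.

**Upper bound for deterministic integrands.** For large $n$, let $\xi_{j,i}$, $i\le n$, be independent. Let $\xi_{j,i}$ take each of the values $\pm x_j$ with probability $m(B_j)/n$, and vanish otherwise. As $n\to\infty$, $\sum\xi_{j,i}$ converges in law to $Z-Z'$, where $Z'$ is an independent copy of $Z$. Hence
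$$\|Z\|_p\le\liminf_n\Big\|\sum\xi_{j,i}\Big\|_p .$$

Let $\bar h$, on $(\bar E,\bar m)$, be the path function of $(\xi_{j,i})$. Off its zero set it is distributed as $h$ together with a disjoint copy of $-h$. Averaging $u$ over the corresponding level sets does not increase $\int\psi(u)$ and does not change either term in the definition of $[\,\cdot\,]$. So $[\bar h]\le2[h]$.

We apply Proposition 6 with $r=q$ and the functional (10). Let $\rho$ be an admissible tilt of a block of the variables, extended by 1 elsewhere. Since each $\|\rho_k\|_s\ge1$,
$$\int\psi(\rho)\,d\bar m=\frac1s\sum_k\big(\|\rho_k\|_s^s-1\big)\le\prod_k\|\rho_k\|_s^s\le144^q .$$
By convexity, $u=1+144^{-q}(\rho-1)$ satisfies $\int\psi(u)\,d\bar m\le1$. Also $\rho\le144^qu$. Since the variables are centered, (N1) shows that the tilted block has $\Phi\le C_q[\bar h]\le C_q[h]$.

It remains to bound the largest summand $\xi^*$. Let $\lambda>[h]$, and let $v\ge0$ with $\|v\|_{L^s(m)}\le1$. Since $s\le2$, we have $\psi(1+v)\le v^s/s$, so $|h|_{q;(1+v)m}<\lambda$. Lemma 4(b), with exponents $(q,q)$ and measure $(1+v)m$, gives
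$$\int_{\|h\|>3\lambda}\|h\|^qv\,dm\le(9\lambda)^q .$$
By the duality of $L^s$ and $L^{p/q}$, we get $D_p(h1_{\|h\|>3\lambda})\le9\lambda$. Therefore $\|\xi^*\|_p\le3\lambda+2^{1/p}\cdot9\lambda\le21\lambda$. Proposition 6 now gives $\|Z\|_p\le C_q[h]$.

**Adapted integrands.** Discretize $M$ as in Section 5.2. For each $\omega$, $\Gamma_p(\mu(\omega))$ is the $L^p$-norm of the Poisson integral of the deterministic function $F(\omega)$. It is therefore at most $C_q[F(\omega)]$. Since $\kappa_q(X)\le C_q$, Theorem 3 gives $\|f^*\|_p\le C_q\|[F]\|_p$. Let the mesh tend to zero. ∎

**Remark.** No pathwise functional gives a two-sided estimate for all adapted $F$ with constants independent of $p$. By Theorem 2, such a functional would dominate a fixed multiple of $[\,\cdot\,]_{p,q}\ge|\cdot|_q$. This contradicts (13) with $b=q$ as $p\to\infty$. So the lower bound in Theorem 2 cannot be extended to all adapted integrands.
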